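\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\title[Compressed sensing for shallow neural networks]{Compressed sensing for shallow neural networks and the sampling numbers of ReLU$^k$ variation spaces}
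\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variation space of the ReLU$^k$ dictionary is the natural model class for shallow neural networks with bounded weights. Its approximation rates and its metric entropy are known. In this work, we determine how well its elements can be recovered from $n$ point values. For all $d\ge2$ and $k\ge1$, the minimal worst-case error in $L^p([0,1]^d)$ has the exact order
\[
n^{-\frac kd-\min\left\{\frac1p,\frac{d+1}{2d}\right\}}
\]
for every $p\in[1,\infty]$ other than $p_*=2d/(d+1)$, where a logarithmic gap remains. This order is attained by an interpolating network of minimal norm. Independent uniform points are optimal for $p<p_*$, and lose exactly a factor $(\log n)^{k/d+1/p}$ for $p>p_*$. The best linear methods only achieve $n^{-(k+1/p)/d}$.

The proofs view a network as the image of a measure under a smoothed adjoint Radon transform, and use the principle of coherence across scales from compressed sensing for inverse problems.
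\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

A shallow ReLU$^k$ network is a linear combination of functions $x\mapsto(\omega\cdot x-b)_+^k$ on $\bR^d$, with $|\omega|=1$. The limits of networks whose coefficients have $\ell^1$ norm at most one form the unit ball $\cB$ of the \textit{variation space}. Following the work of Barron \cite{Ba}, this space has become a standard model in the theory of neural networks \cite{Bach,SX}. Up to minor variations, it is also known as the Barron space \cite{EMW} and as the Radon bounded variation space \cite{OWSS,PN}. For $k=1$, its norm is the quantity penalized by weight decay.

Much is known about the size of $\cB$. Networks with $n$ neurons approximate its elements at the rate
\begin{equation}\label{eq:entropy}
n^{-\frac kd-\frac{d+1}{2d}},
\end{equation}
both in $L^2$ \cite{SX} and uniformly \cite{Si}, and \eqref{eq:entropy} is also the order of the entropy numbers of $\cB$ in $L^2$ \cite{SX}. The minimax risk of regression with Gaussian noise is known up to logarithms \cite{PN2,YZ}.

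None of these results says how accurately a function in $\cB$ is determined by $n$ of its values. This is the basic question of optimal recovery \cite{BBDP,KU}. It asks for the \textit{sampling numbers}
\begin{equation}\label{eq:gn}
g_n(\cB,L^p)=\inf_{x_1,\dots,x_n}\ \inf_{\Psi\colon\bR^n\to L^p}\ \sup_{f\in\cB}\big\|f-\Psi(f(x_1),\dots,f(x_n))\big\|_{p},
\end{equation}
and for their analogues $g_n^{\rm lin}(\cB,L^p)$, in which $\Psi$ has to be linear.

Consider $p=2$. Statistical learning theory gives the upper bound $n^{-1/2}$ up to logarithms, whatever the value of $k$ \cite{SST,CLW}. Piecewise polynomial interpolation gives $n^{-(k+1/2)/d}$, which benefits from $k$ but deteriorates with the dimension. Both bounds differ from \eqref{eq:entropy} by a power of $n$. To our knowledge, even the polynomial order of $g_n(\cB,L^p)$ has remained open for all $d\ge2$ and $p<\infty$.

\subsection{Main contributions}

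\subsubsection{Summary}
We find the order of $g_n(\cB,L^p)$, up to constants, for all $p$ except
\[
p_*\coloneqq\frac{2d}{d+1}\in(1,2).
\]
At this one exponent we find it up to a power of $\log n$.

Our starting point is an idea that Alberti, Felisi, Santacesaria and Trapasso developed for sparse-angle tomography \cite[Section 3.2]{AFST}. A smoothing forward map is badly conditioned, but it is almost diagonal across scales (\textit{quasi-diagonalization}). One should therefore estimate its coherence with the measurements at each scale separately, and normalize each scale accordingly. If the coherence decays fast enough, the usual rule of compressed sensing is restored: sparsity $s$ requires about $s$ samples.

In our problem, the forward map sends a measure on the set of hyperplanes to the corresponding network. It is a smoothed adjoint of the Radon transform, and the measurements are point evaluations. Once the scales coarser than $h$ are removed, the coherence drops from $1$ to $h^k$. Removing them takes about $h^{-d}$ samples, so that we can afford $h\approx n^{-1/d}$. After normalization, what is left is an average of indicator functions of half-spaces, which has $s$-sparse approximations with uniform error $s^{-1/p_*}$. This leads to the following principle, valid up to logarithms for every $s\le n$:
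\begin{equation}\label{eq:principle}
f\in\cB\text{ vanishes at the samples}\quad\Longrightarrow\quad\big|\{|f|>n^{-k/d}s^{-1/p_*}\}\big|\lesssim\frac sn .
\end{equation}
The theorems of \cite{AFST} concern orthonormal dictionaries and do not apply to a continuum of neurons. The estimate \eqref{eq:principle} takes the place of their generalized restricted isometry property.

\subsubsection{Recovery from random samples}
Integrating a precise form of \eqref{eq:principle} gives Theorem~\ref{thm:random} and Corollary~\ref{cor:random}. For $p=2$ they read as follows.

\begin{theorem*}
Let $x_1,\dots,x_n$ be i.i.d.\ uniform points in $[0,1]^d$, with $n$ large enough. With probability at least $1-n^{-2}$, the following holds for all $f^\dagger\in\cB$. If the values $f^\dagger(x_i)$ are known up to errors of size $\beta$, and $\widehat f$ is a network of minimal norm that fits the data within $\beta$, then
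\[
\|f^\dagger-\widehat f\|_2\lesssim\Big(\frac{\log n}{n}\Big)^{\frac12+\frac kd}+\beta .
\]
\end{theorem*}

For random points the first term is sharp, including the logarithm.

\subsubsection{The sampling numbers}
The logarithm disappears if we superimpose periodic copies of good random sets, with periods at many scales. The proof rests on a decoupling property: if a network is small in $L^2$, its behavior on distant cubes is essentially produced by disjoint sets of neurons. The outcome is our main result (Theorems~\ref{thm:main} and~\ref{thm:linear}).

\begin{theorem*}
Let $d\ge2$, $k\ge1$ and $1\le p\le\infty$. Then
\[
g_n(\cB,L^p)\asymp n^{-\frac kd-\min\left\{\frac1p,\frac{d+1}{2d}\right\}}\quad(p\ne p_*),\qquad g_n^{\rm lin}(\cB,L^p)\asymp n^{-\frac kd-\frac1{pd}} .
\]
\end{theorem*}

Thus the approximation rate \eqref{eq:entropy} can be achieved from point values when $p<p_*$. It cannot be achieved when $p>p_*$, and in particular not in $L^2$.

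\subsection{Related research}

The closest work is due to Voigtlaender \cite{Vo}, who considered the Fourier-analytic Barron class, defined by $\int(1+|\xi|)^\sigma|\widehat f(\xi)|\diff\xi\le1$. He showed by compressed sensing that its sampling numbers are of order $n^{-\sigma/d-1/\max\{p,2\}}$ up to logarithms; see also \cite{JUV}. That class is described by a bounded orthonormal system, and for $\sigma=k$ it does not contain the neurons. The two rates agree for $p\ge2$ and differ for $p<2$.

Noiseless learning in variation spaces is studied in \cite{CLW}, and lower bounds for learning ReLU networks in the uniform norm appear in \cite{BGV,CLW}. Sampling numbers of convex functions are the subject of \cite{BCDDPS}. For Sobolev spaces, a similar dichotomy between random and optimal points was proved in \cite{KS}.

Several of our tools are borrowed. The description of the variation space through the Radon transform comes from \cite{OWSS,PN}. The estimates of Proposition~\ref{prop:qd} are essentially contained in \cite{OWSS,MSX,LW}, and our lower bounds for $g_n$ follow from them by the usual bump function argument. The main novelty lies in the upper bounds. There we use norming sets \cite{JSW}, the entropy of convex hulls \cite{Ha,VW}, and the discrepancy of half-spaces \cite{Ma}. Discrepancy methods were applied to network approximation in \cite{Bach,Si}. The passage from counting to level sets is the double sampling argument for $\eps$-nets \cite{HW}, used for real-valued interpolation in \cite{AB}. We combine it with a halving procedure of Alon, Hanneke, Holzman and Moran \cite{AHHM}.

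\subsection{Discussion and open questions}

\begin{itemize}
\item For $p=p_*$ our upper and lower bounds differ by the factor $(\log n)^{(k+d+1)/d}$. We expect the lower bound to be sharp, but we have not proved this.
\item The optimal point sets are assembled from random ones. We do not know an explicit construction, and we make no claim about the cost of computing a network of minimal norm.
\item We work on the cube, with integer $k\ge1$. Other activation functions would require a substitute for the fact that a neuron is a polynomial away from its hyperplane.
\item The constants depend on $d$, and we have not tracked this dependence.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:random} states the result on random samples and the two properties of the forward map on which the paper relies. Section~\ref{sec:numbers} describes the optimal points and states the results on sampling numbers. The proofs are collected in Section~\ref{sec:proofs}, apart from that of a counting estimate, which occupies Appendix~\ref{app:count}.

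\section{Setup}\label{sec:setup}

\subsection{Notation}
The integers $d\ge2$ and $k\ge1$ are fixed, $\Omega=[0,1]^d$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $[n]=\{1,\dots,n\}$, $|E|$ for Lebesgue measure, $\#I$ for cardinality, and $\|\mu\|$ for the total variation norm of a real measure. The space of polynomials of degree at most $k$ is $\Pi_k$. Cubes and boxes are closed and parallel to the axes.

The constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, may change from line to line. They depend only on $d$, $k$ and the integrability exponents under consideration.

\subsection{Dictionary, measurements and the minimization problem}

\subsubsection*{Dictionary and forward map}
For $\theta=(\omega,b)\in\bS^{d-1}\times\bR$, set
\[
\sigma_\theta(x)=(\omega\cdot x-b)_+^k,\qquad H_\theta=\{x\in\bR^d:\omega\cdot x>b\}.
\]
For a compactly supported real measure $\mu$ on $\bS^{d-1}\times\bR$ and a box $Q$, set
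\[
S\mu(x)=\int\sigma_\theta(x)\diff\mu(\theta),\qquad \mass_\mu(Q)=|\mu|\big(\{\theta:\partial H_\theta\cap Q\ne\emptyset\}\big).
\]
The neurons that are not counted in $\mass_\mu(Q)$ coincide on $Q$ with elements of $\Pi_k$.

\subsubsection*{Variation space}
Let $\Theta=\bS^{d-1}\times[-2\sqrt d,2\sqrt d]$. The space $\cV\subset C(\Omega)$ consists of the functions $S\mu|_\Omega$ with $\mu$ supported in $\Theta$. We define
\[
\|f\|_\cV=\min\{\|\mu\|:f=S\mu\text{ on }\Omega\},\qquad |f|_\cV=\min\{\|\mu\|:f-S\mu\in\Pi_k\text{ on }\Omega\},
\]
and $\cB=\{f:\|f\|_\cV\le1\}$. Both minima run over measures on $\Theta$ and are attained by weak-$*$ compactness. The neurons with $-2\sqrt d\le b\le-\sqrt d$ span $\Pi_k$ on $\Omega$. Hence $\Pi_k\subset\cV$, and
\begin{equation}\label{eq:norms}
|f|_\cV\le\|f\|_\cV\lesssim|f|_\cV+\|f\|_\infty .
\end{equation}

\subsubsection*{Minimization problem}
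Let $f^\dagger\in\cV$, let $x_1,\dots,x_n\in\Omega$, and suppose that the data satisfy $|y_i-f^\dagger(x_i)|\le\beta$. We reconstruct $f^\dagger$ by solving
\begin{equation}\label{eq:min}
\min_{f\in\cV}\|f\|_\cV\quad:\quad\max_i|f(x_i)-y_i|\le\beta .
\end{equation}
Solutions exist by compactness. By Carath\'eodory's theorem, one of them is a network with at most $n+1$ neurons. Since $f^\dagger$ is feasible, every solution $\widehat f$ satisfies
\begin{equation}\label{eq:feasible}
\|f^\dagger-\widehat f\|_\cV\le2\|f^\dagger\|_\cV,\qquad\max_i|(f^\dagger-\widehat f)(x_i)|\le2\beta .
\end{equation}

\section{A general result on random samples}\label{sec:random}

\subsection{Main result}
For $n\ge2$, define
\[
\rho_p(n)=\begin{cases}
n^{-k/d-1/p_*}&(1\le p<p_*),\\
(n^{-1}\log n)^{k/d+1/p_*}(\log n)^{1/p_*}&(p=p_*),\\
(n^{-1}\log n)^{k/d+1/p}&(p_*<p\le\infty).
\end{cases}
\]

\begin{theorem}\label{thm:random}
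There is an integer $n_0=n_0(d,k)\ge2$ with the following property. Let $n\ge n_0$, and let $x_1,\dots,x_n$ be i.i.d.\ uniform points in $\Omega$. With probability at least $1-n^{-2}$, for all $p\in[1,\infty]$ and all $f\in\cV$,
\begin{equation}\label{eq:sampling}
\|f\|_p\le C\rho_p(n)|f|_\cV+6\max_i|f(x_i)|,
\end{equation}
where $C$ depends only on $d$, $k$ and $p$.
\end{theorem}

Together with \eqref{eq:feasible}, this gives a recovery estimate.

\begin{corollary}\label{cor:random}
On the event of Theorem~\ref{thm:random}, for every $f^\dagger\in\cV$ and $\beta\ge0$, every solution $\widehat f$ of \eqref{eq:min} satisfies
\[
\|f^\dagger-\widehat f\|_p\le C\rho_p(n)\|f^\dagger\|_\cV+12\beta .
\]
\end{corollary}

No other reconstruction from the same points has a better worst-case order.

\begin{proposition}\label{prop:sharp}
Let $p\ne p_*$, and let $x_1,\dots,x_n$ be i.i.d.\ uniform points in $\Omega$. With probability tending to $1$ as $n\to\infty$, some $f\in\cB$ vanishes at all these points and satisfies $\|f\|_p\gtrsim\rho_p(n)$.
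\end{proposition}

\subsection{Quasi-diagonalization and coherence}

\subsubsection*{Quasi-diagonalization}
In the $L^2$ sense, $S$ smooths by $k+\frac{d+1}2$ derivatives. Of these, $k+1$ come from the activation function and $\frac{d-1}2$ from the Radon transform. We shall use the following form of this fact, in which $\mathrm d\theta=\mathrm d\omega\diff b$.

\begin{proposition}\label{prop:qd}
There is a linear map $\varphi\mapsto w_\varphi$, from real functions in $C_c^\infty(\bR^d)$ to continuous real functions on $\bS^{d-1}\times\bR$, such that:
\begin{enumerate}
\item[(i)] $\varphi-S(\one_\Theta w_\varphi\diff\theta)$ coincides on $\Omega$ with an element of $\Pi_k$;
\item[(ii)] $\|w_\varphi\|_{L^2}=c\,\big\||\xi|^{k+(d+1)/2}\widehat\varphi\,\big\|_{L^2(\bR^d)}$;
\item[(iii)] if $\varphi_{z,h}(x)=h^k\varphi((x-z)/h)$, then $\|w_{\varphi_{z,h}}\|_{L^r}\le C_\varphi h^{1/r-1}$ for $1\le r\le\infty$.
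\end{enumerate}
\end{proposition}

\subsubsection*{Coherence across scales}
Let $q=4dk^2$. We say that a cube $Q$ is \textit{filled} by a finite set $Y$ if each of the $q^d$ congruent subcubes of $Q$ contains a point of $Y$. We also introduce the class
\[
\cU=\Big\{x\mapsto\int\one_{H_\theta}(x)\diff\mu(\theta):\|\mu\|\le1\Big\}.
\]

\begin{proposition}\label{prop:coherence}
Let $Q\subset\Omega$ be a cube of side $h$ filled by $Y$, and let $z\in Q$. There is a functional
\[
r_z(f)=f(z)-\sum_{y\in Y\cap Q}c_yf(y),\qquad\sum_y|c_y|\le2,
\]
and there are real measures $\nu_{z,\alpha}$ on $Q$, indexed by the multi-indices $|\alpha|=k$, with $\sum_\alpha\|\nu_{z,\alpha}\|\le2d^k$, such that the following holds. If $f-S\mu\in\Pi_k$ on $\Omega$, then
\begin{equation}\label{eq:coherence}
h^{-k}r_z(f)=\sum_{|\alpha|=k}\int U_\alpha\diff\nu_{z,\alpha},\qquad U_\alpha(x)\coloneqq\int\omega^\alpha\one_{H_\theta}(x)\diff\mu(\theta).
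\end{equation}
In particular, $|r_z(f)|\le2d^kh^k|f|_\cV$.
\end{proposition}

Note that $U_\alpha\in\cU$ when $\|\mu\|\le1$. The normalized measurements $h^{-k}r_z$ therefore act on a fixed bounded class, with bounds that do not depend on $h$.

\section{The sampling numbers}\label{sec:numbers}

\subsubsection*{A multiscale point set}
For each $N\ge n_0$, fix a set $Z_N\subset\Omega$ of $N$ points for which \eqref{eq:sampling} holds for all $p$. A \textit{copy of $Z_N$ in a box $Q$} is the image of $Z_N$ under the affine bijection $\Omega\to Q$ that is increasing in each coordinate separately.

Let $R\ge2$ be a power of $2$, let $\Omega_R=[0,R]^d$, and let $\cT=\{2^{2^j}:j\ge0\}$. For $T\in\cT$ with $T\le R$, let $\cQ_T$ be the partition of $\Omega_R$ into cubes of side $T$. We define $X_R\subset\Omega_R$ as the union of:
\begin{enumerate}
\item[(a)] a copy of $Z_{n_0R^d}$ in $\Omega_R$;
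\item[(b)] a copy of $Z_{n_0R^d}$ in each of the $2d$ boxes formed by the points of $\Omega_R$ within distance $\sqrt R$ of a given face;
\item[(c)] for each $T\in\cT$ with $T\le R$ and each $Q\in\cQ_T$, a copy of $Z_N$ in $Q$, where $N=n_0T^d/\log_2T$.
\end{enumerate}
Since $\sum_{T\in\cT}1/\log_2T=2$, we have $\#X_R\le(2d+3)n_0R^d$.

\subsubsection*{Main results}

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and $n\ge2$. If $p\ne p_*$, then
\[
g_n(\cB,L^p)\asymp n^{-\frac kd-\min\left\{\frac1p,\frac{d+1}{2d}\right\}} .
\]
For all these $p$ simultaneously, the order is attained by any solution of \eqref{eq:min} with $\beta=0$ and sampling points $R^{-1}X_R$, where $R^d\asymp n$. Moreover,
\[
n^{-\frac kd-\frac{d+1}{2d}}\lesssim g_n(\cB,L^{p_*})\lesssim n^{-\frac kd-\frac{d+1}{2d}}(\log n)^{\frac{k+d+1}d}.
\]
\end{theorem}

\begin{theorem}\label{thm:linear}
For all $1\le p\le\infty$, we have $g_n^{\rm lin}(\cB,L^p)\asymp n^{-(k+1/p)/d}$.
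\end{theorem}

\begin{example}[ReLU networks in $L^2$]
Let $k=1$ and $p=2$. With full knowledge of $f\in\cB$, one can find a network with $n$ neurons and error $O(n^{-1/2-3/(2d)})$ \cite{Bach,SX}. From $n$ values of $f$, the best possible worst-case error has order $n^{-1/2-1/d}$. It becomes $(n^{-1}\log n)^{1/2+1/d}$ if the points are i.i.d.\ uniform. Methods that are linear in the data, such as interpolation with a fixed kernel, cannot improve on $n^{-3/(2d)}$.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary results}

We need three known facts about half-spaces.

\begin{lemma}\label{lem:halfspaces}
Let $0<\eps\le1$, and let $\nu$ be a Borel probability measure on $\bR^d$. The following statements hold with constants depending only on $d$.
\begin{enumerate}
\item[(i)] The functions $\one_{H_\theta}$ are covered by $C\eps^{-d}$ balls of radius $\eps$ in $L^1(\nu)$, centered at functions of the same form.
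\item[(ii)] The class $\cU$ is covered by $\exp(C\eps^{-p_*})$ balls of radius $\eps$ in $L^2(\nu)$.
\item[(iii)] For every $U\in\cU$ there are $N\le C\eps^{-p_*}$ half-spaces $H_l$ and numbers $a_l$, with $\sum_l|a_l|\le1$, such that $\sup_x|U(x)-\sum_la_l\one_{H_l}(x)|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Haussler's theorem \cite{Ha}, a class of sets of VC dimension $V$ has $\eps$-packing number at most $e(V+1)(2e/\eps)^V$ in $L^1(\nu)$. The half-spaces with $\omega_i>0$ are the strict epigraphs of affine functions of the other $d-1$ variables, so they have VC dimension $d$. The same holds for $\omega_i<0$. These $2d$ classes contain all the $H_\theta$, which gives (i).

By \cite[Theorem 2.6.9]{VW}, if a class of functions bounded by $1$ has covering numbers at most $C\eps^{-V}$ in $L^2(\nu)$, then its closed convex hull has covering numbers at most $\exp(C'\eps^{-2V/(V+2)})$, with $C'=C'(C,V)$. By (i), this applies to $\{\pm\one_{H_\theta}\}$ with $V=2d$, and (ii) follows.

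By Matou\v sek's theorem \cite{Ma}, a finite set system whose primal shatter function is $O(m^d)$, with $d>1$, has $\eps$-approximations of size $O(\eps^{-2d/(d+1)})$. An $\eps$-approximation is a finite set of points whose empirical measure differs from the given measure by at most $\eps$ on each set of the system. The theorem extends from counting measures to probability measures by first applying the uniform law of large numbers of Vapnik and Chervonenkis. The sets $\{\theta:x\in H_\theta\}$, $x\in\bR^d$, satisfy its hypothesis, because $m$ hyperplanes divide $\bR^d$ into $O(m^d)$ faces. We obtain (iii) by applying it to the normalized positive and negative parts of the measure that defines $U$.
\end{proof}

\subsection{Quasi-diagonalization and coherence}

\begin{proof}[Proof of Proposition~\ref{prop:qd}]
Fourier inversion in polar coordinates gives
\[
\varphi(x)=\int_{\bS^{d-1}}\psi_\omega(\omega\cdot x)\diff\omega,\qquad \psi_\omega(b)=\frac1{2(2\pi)^d}\int_\bR\widehat\varphi(t\omega)|t|^{d-1}e^{itb}\diff t .
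\]
Set $w_\varphi(\omega,b)=\psi_\omega^{(k+1)}(b)/k!$. Taylor's formula for $\psi_\omega$ at $-2\sqrt d$, with integral remainder, gives (i). Plancherel's theorem in $b$ gives (ii).

The function $t\mapsto t^{k+1}|t|^{d-1}\widehat\varphi(t\omega)$ is bounded in $W^{2,1}(\bR)$ uniformly in $\omega$. Hence $|w_\varphi(\omega,b)|\le C_\varphi(1+|b|)^{-2}$. Now (iii) follows from the identity
\[
w_{\varphi_{z,h}}(\omega,b)=h^{-1}w_\varphi\big(\omega,(b-\omega\cdot z)/h\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coherence}]
Let $P\in\Pi_k$. Markov's inequality gives $|\partial_iP|\le2k^2h^{-1}\|P\|_{L^\infty(Q)}$ on $Q$. Every point of $Q$ is within $\ell^1$ distance $dh/q$ of $Y\cap Q$. By the choice of $q$, it follows that $\|P\|_{L^\infty(Q)}\le2\max_{Y\cap Q}|P|$. The Hahn--Banach theorem then provides coefficients $c_y$, with $\sum|c_y|\le2$, for which $r_z$ annihilates $\Pi_k$.

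Taylor's formula along the segment from $z$ to $y$ reads
\[
\sigma_\theta(y)=P_{\theta,z}(y)+k\int_0^1(1-t)^{k-1}\big(\omega\cdot(y-z)\big)^k\,\one_{H_\theta}\big(z+t(y-z)\big)\diff t,
\]
where $P_{\theta,z}$ is a polynomial of degree less than $k$. We apply $r_z$, expand the $k$-th power and integrate against $\mu$. This yields \eqref{eq:coherence}, with
\[
\int U\diff\nu_{z,\alpha}=-\sum_yc_y\frac{k!}{\alpha!}(y-z)^\alpha\int_0^1k(1-t)^{k-1}U\big(z+t(y-z)\big)\diff t .
\]
The bound on these measures follows from $\sum_\alpha\frac{k!}{\alpha!}|(y-z)^\alpha|\le(dh)^k$, once they are divided by $h^k$; we understand $\nu_{z,\alpha}$ to be normalized in this way.
\end{proof}

\subsection{Control of level sets via subsampling}\label{sec:levels}

For $s\in[n]$, put
\[
L(s)=\min\{\log(en),\log^2(en/s)\}.
\]
Then $L(s)\ge\log(en/s)$. Since $s\log(en/s)$ increases on $[1,n]$, we also have $sL(s)\ge\log(en)$.

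Fix $s\in[n]$, a finite set $Y\subset\Omega$, and a partition of $\Omega$ into cubes of side $h$. Let $G$ be the union of those cubes that are filled by $Y$. Set
\[
\eps=s^{-1/p_*},\qquad\lambda=h^k\eps,\qquad\cF=\{f\in\cV:|f|_\cV\le1,\ |f|<\lambda\text{ on }Y\}.
\]
Each $f\in\cF$ defines a partial labeling of $\Omega$ by
\[
\ell_f(z)=\begin{cases}1&\text{if }z\in G\text{ and }f(z)>6\lambda,\\0&\text{if }z\notin G\text{ or }f(z)<\lambda,\\\text{undefined}&\text{otherwise.}\end{cases}
\]
The next result says that these labelings are about as numerous as the supports of $s$-sparse vectors. It is proved in Appendix~\ref{app:count}.

\begin{theorem}[\textbf{Coherence $\Rightarrow$ few labelings}]\label{thm:count}
For any $z_1,\dots,z_n\in\Omega$ there is a set $\cS\subset\{0,1\}^n$, with $\log\#\cS\lesssim sL(s)$, such that for every $f\in\cF$ some element of $\cS$ agrees with $(\ell_f(z_i))_{i\in[n]}$ wherever the latter is defined.
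\end{theorem}

We can now prove the precise form of \eqref{eq:principle}.

\begin{theorem}[\textbf{Sampling $\Rightarrow$ small level sets}]\label{thm:levels}
Let $n\ge n_0$, with $n_0$ large enough, and let $x_1,\dots,x_n$ be i.i.d.\ uniform points in $\Omega$. Set
\[
\lambda_s=\big(n^{-1}\log(en/s)\big)^{k/d}s^{-1/p_*}.
\]
With probability at least $1-n^{-2}$, for all $f\in\cV$ and $s\in[n]$, and with $\beta=\max_i|f(x_i)|$,
\begin{gather}
\big|\{x\in\Omega:|f(x)|>6\beta+C\lambda_s|f|_\cV\}\big|\le C\,\frac{sL(s)}n,\label{eq:levels}\\
\|f\|_\infty\le2\beta+C\lambda_1|f|_\cV.\label{eq:sup}
\end{gather}
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and $Y=\{x_1,\dots,x_m\}$, and fix $s\in[n]$. Let $M$ be the largest integer with
\[
m(qM)^{-d}\ge8\log(en/s),
\]
and put $h=1/M$. For large $n_0$ we have $M\ge1$ and $h^d\asymp n^{-1}\log(en/s)$, so that $\lambda\asymp\lambda_s$.

\textit{Step 1: the first half of the sample fills most cubes.} The partition of $\Omega$ into cubes of side $h/q$ has at most $n$ elements. The probability that at least $s$ of them miss $Y$ is at most
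\[
\binom ns\exp\big(-sm(qM)^{-d}\big)\le(en/s)^{-7s}\le n^{-7}.
\]
Outside this event,
\begin{equation}\label{eq:unfilled}
|\Omega\setminus G|\le(s-1)h^d\lesssim sL(s)/n .
\end{equation}
For $s=1$ all the cubes are filled, and \eqref{eq:sup} follows from Proposition~\ref{prop:coherence}.

\textit{Step 2: the second half meets all large level sets.} We condition on $Y$ and write $z_i=x_{m+i}$ for $i\in[m]$. Let $\eta=C_1sL(s)/n$, with $C_1$ large; in particular $\eta m\ge8$. Consider the event
\[
\mathcal E=\big\{\exists f\in\cF:\ \ell_f(z_1)=\dots=\ell_f(z_m)=0,\ \ |\{\ell_f=1\}|>\eta\big\}.
\]
It is measurable, because the inequalities involving values of $f$ are strict and $C(\Omega)$ is separable.

Draw $m$ further independent uniform points $z_1',\dots,z_m'$. If $f$ witnesses $\mathcal E$, then by Chebyshev's inequality, with probability at least $1/2$, we have $\ell_f(z_i')=1$ for at least $\eta m/2$ indices $i$. Hence $\mathbb P(\mathcal E)\le2\mathbb P(\mathcal E')$, where $\mathcal E'$ is the event that some $\ell_f$ equals $0$ at all the $z_i$ and equals $1$ at $\eta m/2$ or more of the $z_i'$.

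The joint law of the points does not change if we swap $z_i$ and $z_i'$ with probability $1/2$, independently for each $i$. Fix the $2m$ points before the swaps, and let $\cS$ be given by Theorem~\ref{thm:count}, adding an arbitrary point if $n$ is odd. If $\mathcal E'$ occurs after the swaps, then some element of $\cS$ is $0$ on the first group and has at least $\eta m/2$ ones on the second. For a given element of $\cS$, this prescribes the outcome of at least $\eta m/2$ swaps. Therefore, if $C_1$ is large enough,
\[
\mathbb P(\mathcal E)\le2\exp(CsL(s))\,2^{-\eta m/2}\le n^{-4}.
\]

\textit{Step 3: conclusion.} With probability at least $1-n^{-2}$, neither exceptional event occurs for any $s\in[n]$. Let $f\in\cV$ and $t>\max\{|f|_\cV,\beta/\lambda\}$. The functions $\pm f/t$ belong to $\cF$ and have label $0$ at $z_1,\dots,z_m$. Thus
\[
|\{x\in G:|f(x)|>6\lambda t\}|\le2\eta .
\]
We let $t$ decrease to $\max\{|f|_\cV,\beta/\lambda\}$ and add \eqref{eq:unfilled} to obtain \eqref{eq:levels}.
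\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

We work on the event of Theorem~\ref{thm:levels}. If $p=\infty$ or $|f|_\cV=0$, the claim follows from \eqref{eq:sup}. Otherwise we normalize $|f|_\cV=1$ and put $g=(|f|-6\beta)_+$.

Let $s$ run over the powers of $2$ in $[n]$. The numbers $\lambda_s$ decrease, consecutive ones are comparable, and $g\lesssim\lambda_1$. We split $\Omega$ according to the position of $g$ among the thresholds $C\lambda_s$ and use \eqref{eq:levels} on each part. The part below the last threshold has measure at most $1$, which is $\lesssim sL(s)/n$ for the largest $s$. This gives
\[
\|g\|_p^p\lesssim\sum_s\lambda_s^p\,\frac{sL(s)}n=n^{-1-kp/d}\sum_ss^{1-p/p_*}L(s)\log^{kp/d}(en/s).
\]
If $p<p_*$, we use $L(s)\le\log^2(en/s)$. The last sum is then $O(n^{1-p/p_*})$, because $\sum_j2^{-j(1-p/p_*)}(1+j)^{2+kp/d}$ converges. If $p\ge p_*$, we use $L(s)\le\log(en)$. The sum is then $O((\log n)^{1+kp/d})$ for $p>p_*$, and $O((\log n)^{2+kp/d})$ for $p=p_*$.

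In each case $\|g\|_p\lesssim\rho_p(n)$. Since $|f|\le g+6\beta$, the theorem follows. \qed

\subsection{Removing the logarithm}

We first transfer \eqref{eq:sampling} to boxes. Let $Q$ be a box with longest side $T$, let $\phi\colon\Omega\to Q$ be the associated affine map, and let $g=S\mu+P$ with $P\in\Pi_k$. If $\partial H_\theta$ meets $Q$, then $\sigma_\theta\circ\phi=t^k\sigma_{\theta'}$ for some $0<t\le T$ and $\theta'\in\Theta$. The other neurons are polynomials on $Q$. Hence $|g\circ\phi|_\cV\le T^k\mass_\mu(Q)$, and \eqref{eq:sampling} gives
\begin{equation}\label{eq:box}
\|g\|_{L^v(Q)}\lesssim|Q|^{1/v}\Big(\rho_v(N)\,T^k\,\mass_\mu(Q)+\max_{\phi(Z_N)}|g|\Big),\qquad1\le v\le\infty .
\end{equation}

These local estimates cannot simply be added up, because one hyperplane may cross many cubes. The next lemma removes the neurons that are shared by distant cubes. Fix a power of two $a=a(d,k)$ such that
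\[
a\ge d(d+k+2)+2d+7 .
\]

\begin{lemma}[\textbf{Decoupling of distant cubes}]\label{lem:decoupling}
Let $F=S\mu$, where $\|\mu\|\le1$ and $|b|\le2\sqrt d\,R$ on the support of $\mu$. Let $T\ge2$ satisfy $T^a\le R^{1/8}$ and $\|F\|_{L^2(\Omega_R)}\le T$. Let $Q_1,\dots,Q_J$, with $J\le T$, be cubes of side $T$, at distance at least $T^a$ from each other and at least $\sqrt R/2$ from $\bR^d\setminus\Omega_R$. Then there are a compactly supported measure $\mu_1$ and polynomials $P_i\in\Pi_k$ such that
\[
\sum_{i=1}^J\mass_{\mu_1}(Q_i)\le1,\qquad\|F-S\mu_1-P_i\|_{L^\infty(Q_i)}\lesssim T^{-d-1}\quad(i\in[J]).
\]
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the unit vector pointing from the center of $Q_i$ to that of $Q_j$. If $\partial H_\theta$ meets both cubes, then $|\omega\cdot e_{ij}|\le\delta\coloneqq\sqrt d\,T^{1-a}$. Fix an even smooth function $\zeta\colon\bR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
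\[
\chi(\omega)=1-\prod_{i<j}\big(1-\zeta(\omega\cdot e_{ij}/\delta)\big).
\]
This function is even and takes values in $[0,1]$. Its support in $\bS^{d-1}$ has measure $\lesssim J^2\delta\lesssim T^{3-a}$, and its derivatives of order $N$ are $O_N(T^{(a+1)N})$.

Put $\mu_1=(1-\chi)\mu$. Since $\chi=1$ for every hyperplane that meets two of the cubes, we have $\sum_i\mass_{\mu_1}(Q_i)\le1$. It remains to show that $F_2\coloneqq S(\chi\mu)$ is close to a polynomial on each $Q_i$.

Let $\varphi$ be a real even Schwartz function such that $\widehat\varphi=1$ for $|\xi|\le1$ and $\widehat\varphi=0$ for $|\xi|\ge2$. Write $\varphi_t(x)=t^d\varphi(tx)$. With $M=T^{d+k+2}$ and $\psi=\varphi_M-\varphi_{1/M}$, we split
\[
F_2=(F_2-\varphi_M*F_2)+\varphi_{1/M}*F_2+\psi*F_2 .
\]

\textit{Fine and coarse scales.} The weak derivatives of order $k$ of $F_2$ are bounded by $k!$ on $\bR^d$. The function $\varphi$ has integral one and its other moments vanish. By Taylor's formula, the first term is therefore $O(M^{-k})=O(T^{-d-1})$.

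The derivatives of order $k+1$ of the second term are $O(\|\nabla\varphi_{1/M}\|_{L^1})=O(1/M)$. On $Q_i$, this term thus differs from a Taylor polynomial $P_i\in\Pi_k$ by $O(T^{k+1}/M)=O(T^{-d-1})$.

\textit{Intermediate scales.} The function $\widehat\psi$ is supported in $\{1/M\le|\xi|\le2M\}$, so
\[
\widehat K(\xi)=\chi(\xi/|\xi|)\,\widehat\psi(\xi)
\]
defines a Schwartz function $K$. The convolution of a Schwartz function with $\sigma_\theta$ depends only on its integrals over the hyperplanes orthogonal to $\omega$. By the Fourier slice theorem, it depends only on its Fourier transform along the line $\bR\omega$. As $\chi$ is even, we get $K*\sigma_\theta=\chi(\omega)\,\psi*\sigma_\theta$. Integrating against $\mu$ gives
\[
\psi*F_2=K*F .
\]

Let $x\in Q_i$. By Plancherel's theorem and the choice of $a$,
\[
\|K\|_{L^2(\bR^d)}^2\lesssim M^dT^{3-a}\le T^{-2d-4}.
\]
The values of $F$ on $\Omega_R$ therefore contribute $O(T^{-d-2}\cdot T)$ to $K*F(x)$.

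For the remaining values, note that the derivatives of order $N$ of $\widehat K$ are $O_N((MT^{a+1})^N)$. We have $MT^{a+1}\le T^{2a}\le R^{1/4}$ and $M^d\le R$. Integration by parts gives $|K(y)|\lesssim_NR\,(R^{1/4}/|y|)^N$. Moreover, $|F(x-y)|\lesssim(R+|y|)^k$. For $N=N(d,k)$ large, the values of $F$ outside $\Omega_R$ thus contribute at most
\[
C\int_{|y|\ge\sqrt R/2}R\,\big(R^{1/4}/|y|\big)^N(R+|y|)^k\diff y\lesssim R^{-1}\le T^{-d-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:design}
Let $p_*<p\le\infty$. If $f\in\cB$ vanishes on $R^{-1}X_R$, then $\|f\|_p\lesssim R^{-k-d/p}$.
\end{proposition}

\begin{proof}
On $\Omega_R$, the function $R^kf(\cdot/R)$ coincides with some $F=S\mu$, where $\|\mu\|\le1$ and $|b|\le2\sqrt d\,R$ on the support of $\mu$. It vanishes on $X_R$, and we have to show that $\|F\|_{L^p(\Omega_R)}\lesssim1$. Fix exponents
\[
p_*<v<u<\min\{p,2\},
\]
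and put $\kappa=2(k/d+1/v)$ and $\gamma=(1/v-1/u)/2$.

\textit{Step 1: consequences of the construction.} Let $T\in\cT$ with $T\le R$, let $Q\in\cQ_T$, and let $g=S\mu'+P$ with $P\in\Pi_k$. Part (c) of the construction and \eqref{eq:box} give
\begin{equation}\label{eq:local}
\|g\|_{L^v(Q)}\lesssim(\log T)^\kappa\,\mass_{\mu'}(Q)+T^d\max_{X_R\cap Q}|g| .
\end{equation}
In the same way, \eqref{eq:box} with $T=2$ and the exponent $\infty$ gives $\|F\|_{L^\infty(\Omega_R)}\lesssim1$.

On a unit cube in $\Omega_R$, the neurons whose hyperplanes meet the cube contribute to $F$ a function with supremum and Lipschitz constant $O(1)$. The rest of $F$ is a polynomial, which must then be $O(1)$ on the cube. Hence $F$ has Lipschitz constant $O(1)$ on $\Omega_R$.

Let $\Gamma$ be the union of the boxes in (b), each of which has volume $R^{d-1/2}$. Parts (a) and (b) and \eqref{eq:box} give
\begin{equation}\label{eq:apriori}
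\|F\|_{L^v(\Omega_R)}\lesssim(\log R)^\kappa,\qquad\|F\|_{L^u(\Gamma)}\lesssim R^{-1/(2u)}(\log R)^\kappa\lesssim1 .
\end{equation}

\textit{Step 2: an extremal level set.} Define the finite quantity
\[
A=\sup_{\lambda>0}\lambda^u\,|\{x\in\Omega_R:|F(x)|>\lambda\}| .
\]
Since $F$ is $O(1)$ on $\Omega_R$ and $u<p$, it suffices to prove that $A\lesssim1$. We may therefore assume that $A$ exceeds a large constant.

Choose $\lambda$ so that the set $E=\{x\in\Omega_R:|F(x)|>\lambda\}$ and its measure $s=|E|$ satisfy $\lambda^us\ge A/2$. Then $\lambda\lesssim1$, and consequently
\begin{equation}\label{eq:s}
s\gtrsim A,\qquad\lambda\ge s^{-1/u}\ge s^{-1},\qquad\|F\|^2_{L^2(\Omega_R)}\lesssim A\lesssim s .
\end{equation}
The last estimate uses $u<2$ and the boundedness of $F$.

By Chebyshev's inequality and \eqref{eq:apriori}, we have $s\lesssim\lambda^{-v}(\log R)^{\kappa v}\le s^{v/u}(\log R)^{\kappa v}$. Thus
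\begin{equation}\label{eq:slog}
s\lesssim(\log R)^C .
\end{equation}
In particular, both $s$ and $R$ may be assumed to be as large as we need. Similarly, $|E\cap\Gamma|\lesssim\lambda^{-u}\le2s/A$, so the set $E'=E\setminus\Gamma$ has measure at least $s/2$.

Consider the partition of $\Omega_R$ into unit cubes. By the Lipschitz bound, each cube that meets $E$ contains a set of measure $\gtrsim\lambda^d\ge s^{-d}$ on which $|F|>\lambda/2$. The measure of $\{x\in\Omega_R:|F|>\lambda/2\}$ is at most $A(2/\lambda)^u\le8s$. Hence $E$ meets at most $Cs^{d+1}\le s^{d+2}$ of the unit cubes.

\textit{Step 3: choice of a scale.} Fix an integer $t_0\ge(d+3)/(\gamma(v-1))$. Let $T_0$ be the smallest element of $\cT$ with $T_0\ge s^{d+2}$, so that $T_0\le s^{2d+4}$. For $0\le t<t_0$, put $T_{t+1}=T_t^a\in\cT$. All these numbers are at most $s^C$, and so at most $R^{1/8}$ by \eqref{eq:slog}. Define
\[
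\Phi_t=\sum_{Q\in\cQ_{T_t}}|E'\cap Q|^{1/v}.
\]
Subadditivity and Step 2 give $1\le(s/2)^{1/v}\le\Phi_t\le s^{d+3}$. By the pigeonhole principle, there is $t<t_0$ with
\begin{equation}\label{eq:pigeon}
\Phi_t\le s^{\gamma(v-1)}\Phi_{t+1}.
\end{equation}

Write $T=T_t$. For each $D\in\cQ_{T^a}$, choose a cube $Q(D)\subset D$ in $\cQ_T$ that maximizes $|E'\cap Q|$. Then
\[
|E'\cap D|\le|E'\cap Q(D)|^{1-1/v}\sum_{Q\in\cQ_T,\,Q\subset D}|E'\cap Q|^{1/v}.
\]
We take $v$-th roots, sum over $D$ and apply H\"older's inequality, obtaining
\[
\Phi_{t+1}\le\Big(\sum_D|E'\cap Q(D)|^{1/v}\Big)^{1-1/v}\Phi_t^{1/v}.
\]
By \eqref{eq:pigeon}, the sum in parentheses is at least $s^{-\gamma}\Phi_{t+1}\gtrsim s^{1/u+\gamma}$.

Divide the cubes $D$ into $2^d$ classes according to the parities of their positions in the grid. We keep the class with the largest contribution, and discard the terms that vanish. We are left with cubes $Q_1,\dots,Q_J\in\cQ_T$ that meet $E'$, lie at distance at least $T^a$ from each other, and satisfy
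\begin{equation}\label{eq:selected}
\sum_{i=1}^J|E'\cap Q_i|^{1/v}\gtrsim s^{1/u+\gamma}.
\end{equation}

\textit{Step 4: conclusion.} We have $J\le s^{d+2}\le T$, and $\|F\|_{L^2(\Omega_R)}\le T$ by \eqref{eq:s}. Each $Q_i$ meets $\Omega_R\setminus\Gamma$ and has diameter at most $\sqrt R/2$. Thus Lemma~\ref{lem:decoupling} applies.

Since $F$ vanishes on $X_R$, the function $S\mu_1+P_i$ is $O(T^{-d-1})$ on $X_R\cap Q_i$. Applying \eqref{eq:local} to this function, we find
\[
\lambda\,|E'\cap Q_i|^{1/v}\le\|F\|_{L^v(Q_i)}\lesssim(\log T)^\kappa\,\mass_{\mu_1}(Q_i)+T^{-1}.
\]
We sum over $i$ and use \eqref{eq:selected} and $T\le s^C$. The result is $\lambda s^{1/u+\gamma}\lesssim(\log s)^\kappa$. Therefore $A\le2\lambda^us\lesssim1$, as required.
\end{proof}

\subsection{The sampling numbers}

The lower bounds all use the same functions. Fix a nonzero real $\varphi\in C_c^\infty((0,1)^d)$. Given sampling points and a partition of $\Omega$ into cubes $Q_z=z+h\Omega$, call $Q_z$ \textit{empty} if its interior contains no sampling point. If $Q_z$ is empty, $\varphi_{z,h}$ vanishes at all the sampling points. By Proposition~\ref{prop:qd} with $r=1$ and \eqref{eq:norms},
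\begin{equation}\label{eq:bump}
\|\varphi_{z,h}\|_\cV\lesssim1,\qquad\|\varphi_{z,h}\|_p\asymp h^{k+d/p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Upper bounds.} Since $\cB$ is bounded, we may assume that $n$ is large. Let $R$ be the largest power of $2$ with $(2d+3)n_0R^d\le n$. By \eqref{eq:feasible}, it is enough to bound $\|f\|_p$ for $f\in\cB$ vanishing on $R^{-1}X_R$. For $p>p_*$, this is Proposition~\ref{prop:design}. For $p\le p_*$, we use \eqref{eq:sampling} and the inclusion $Z_{n_0R^d}\subset R^{-1}X_R$.

\textit{Lower bounds.} If $f\in\cB$ vanishes at the sampling points, then $f$ and $-f$ produce the same data, and every method has worst-case error at least $\|f\|_p$. Given $n$ points, choose $h$ with $1/h$ an integer and $2n\le h^{-d}\lesssim n$. At least half of the cubes are empty. A single empty cube gives the lower bound $n^{-k/d-1/p}$, by \eqref{eq:bump}.

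Now consider $f=\sum_z\pm\varphi_{z,h}$, the sum being over the empty cubes. By Proposition~\ref{prop:qd}, the average of $\|w_f\|_{L^2}^2$ over all choices of signs equals
\[
\sum_z\|w_{\varphi_{z,h}}\|_{L^2}^2\lesssim h^{-d-1}.
\]
Since $\Theta$ has finite measure, some choice of signs gives $\|f\|_\cV\lesssim h^{-(d+1)/2}$. On the other hand, $\|f\|_p\gtrsim h^k$. After normalization, we obtain the lower bound $h^{k+(d+1)/2}\asymp n^{-k/d-1/p_*}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $p<p_*$, the function just constructed works for arbitrary points. Let $p>p_*$, and let $1/h$ be the smallest integer with $h^{-d}\ge2n/\log n$. For large $n$, each cube is empty with probability $(1-h^d)^n\ge n^{-3/4}$. The expected number of empty cubes thus tends to infinity. The corresponding events are pairwise negatively correlated, so the variance is at most the mean. Hence an empty cube exists with probability tending to $1$, and \eqref{eq:bump} gives the claim.
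\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\textit{Upper bound.} Partition $\Omega$ into cubes of side $h\asymp n^{-1/d}$. On each cube, interpolate by $\Pi_k$ at a rescaled copy of a fixed unisolvent set. For a single neuron, the error is $O(h^k)$ on the cubes that meet its hyperplane, and it vanishes on the others. The former cubes have total measure $O(h)$, so the error in $L^p$ is $O(h^{k+1/p})$. By Minkowski's inequality, this bound extends to $\cB$.

\textit{Lower bound.} The case $p=\infty$ follows from Theorem~\ref{thm:main}, so let $p<\infty$. Consider an error operator
\[
\Delta f=f-\sum_{i=1}^nf(x_i)u_i,\qquad u_i\in L^p(\Omega),
\]
and put $e=\sup_{f\in\cB}\|\Delta f\|_p$. Choose $h$ as in the proof of Theorem~\ref{thm:main}, and fix a basis $(P_l)$ of $\Pi_k$. For an empty cube $Q_z$, Proposition~\ref{prop:qd} gives
\[
\varphi_{z,h}=\int_\Theta\sigma_\theta\,w_{\varphi_{z,h}}(\theta)\diff\theta+\sum_lc_{z,l}P_l\quad\text{on }\Omega .
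\]
The left-hand side and the integral are $O(1)$ on $\Omega$, so $|c_{z,l}|\lesssim1$. We apply $\Delta$, which leaves $\varphi_{z,h}$ unchanged. By H\"older's inequality and Proposition~\ref{prop:qd}(iii), for almost every $x\in Q_z$,
\[
|\varphi_{z,h}(x)|^p\lesssim h^{-1}\int_\Theta|\Delta\sigma_\theta(x)|^p\diff\theta+\sum_l|\Delta P_l(x)|^p .
\]
The right-hand side does not depend on $z$. Integrating over $Q_z$ and summing over the empty cubes, we get $h^{kp}\lesssim h^{-1}e^p$. Hence $e\gtrsim h^{k+1/p}$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:count}}\label{app:count}

We keep the notation of Section~\ref{sec:levels}. For each $z_i\in G$, fix a filled cube containing $z_i$. Let $r_{z_i}$ and $\nu_{z_i,\alpha}$ be given by Proposition~\ref{prop:coherence}, and write $v_i(f)=h^{-k}r_{z_i}(f)$. Every $f\in\cF$ satisfies $|f(z_i)-r_{z_i}(f)|\le2\lambda$. Thus, for $z_i\in G$,
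\begin{equation}\label{eq:gap}
\ell_f(z_i)=0\ \Longrightarrow\ v_i(f)<3\eps,\qquad\ell_f(z_i)=1\ \Longrightarrow\ v_i(f)>4\eps .
\end{equation}
To each $f\in\cF$ we attach functions $U_\alpha\in\cU$ as in \eqref{eq:coherence}; they do not depend on $i$. We construct one set $\cS$ for each of the two terms in the minimum that defines $L(s)$.

\subsection{The bound $s\log(en)$}
By Lemma~\ref{lem:halfspaces}(iii), each $U_\alpha$ is uniformly within $\eps/(16d^k)$ of a sum $\sum_{l\le N}a_l\one_{H_l}$, where $N\lesssim s$ and $\sum_l|a_l|\le1$. Substituting these sums in \eqref{eq:coherence} changes each $v_i(f)$ by at most $\eps/8$.

Let $\nu$ be a probability measure that dominates $(2d^kn)^{-1}\sum_{i,\alpha}|\nu_{z_i,\alpha}|$, and let $0<\delta\le1$. We replace each $H_l$ by an element of a $\delta$-net in $L^1(\nu)$, given by Lemma~\ref{lem:halfspaces}(i). We also round each $a_l$ towards zero to a multiple of $\delta$. This changes each entry by $O(n\delta+N\delta)=O(n\delta)$. Since $\eps\ge1/n$, the change is at most $\eps/8$ if $\delta=cn^{-2}$ with $c$ small.

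The number of vectors $\widetilde v$ that can arise in this way is at most
\[
(C\delta^{-d-1})^{Cs}\le\exp(Cs\log(en)).
\]
To each of them we associate the labeling that equals $1$ exactly at the indices $i$ with $z_i\in G$ and $\widetilde v_i>7\eps/2$. By \eqref{eq:gap}, these labelings form a set $\cS$ with the required property.

\subsection{The bound $s\log^2(en/s)$}
Let $\cC$ be the set of partial labelings $(\ell_f(z_i))_{i\in[n]}$, for $f\in\cF$. A set of partial labelings \textit{shatters} $I\subset[n]$ if every element of $\{0,1\}^I$ is the restriction of one of its members.

\begin{lemma}\label{lem:vc}
If $\cC$ shatters $I$, then $\#I\lesssim s$.
\end{lemma}

\begin{proof}
Let $j=\#I\ge1$. For every $i\in I$ we have $z_i\in G$, because the label $1$ occurs there. By Hoeffding's inequality, a Hamming ball of radius $j/4$ contains a fraction at most $e^{-j/8}$ of $\{0,1\}^I$. Hence there are at least $e^{j/8}$ elements of $\{0,1\}^I$ at mutual distance greater than $j/4$. Choose a function in $\cF$ for each of them.

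Let $\nu$ be a probability measure that dominates $(2d^kj)^{-1}\sum_{i\in I,\alpha}|\nu_{z_i,\alpha}|$. For any two of the chosen functions $f$ and $f'$, we deduce from \eqref{eq:gap}, \eqref{eq:coherence} and the Cauchy--Schwarz inequality that
\[
\frac{\eps^2}4\le\frac1j\sum_{i\in I}|v_i(f)-v_i(f')|^2\le4d^{2k}\sum_{|\alpha|=k}\|U_\alpha-U_\alpha'\|_{L^2(\nu)}^2 .
\]
The tuples $(U_\alpha)_\alpha$ are thus $c\eps$-separated. By Lemma~\ref{lem:halfspaces}(ii), there are at most $\exp(C\eps^{-p_*})=\exp(Cs)$ of them. Hence $j\lesssim s$.
\end{proof}

The rest of the proof is the halving argument of \cite{AHHM}. We shall use twice the estimate
\begin{equation}\label{eq:binomial}
\sum_{j\le t}\binom nj\le\Big(\frac ns\Big)^t\Big(1+\frac sn\Big)^n\le\Big(\frac ns\Big)^te^s,\qquad t\ge0 .
\end{equation}
For $\cC'\subset\cC$, let $N(\cC')$ be the number of sets shattered by $\cC'$. The empty set is shattered exactly when $\cC'\ne\emptyset$. By Lemma~\ref{lem:vc} and \eqref{eq:binomial},
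\[
t\coloneqq\log_2N(\cC)\lesssim s\log(en/s).
\]
Let $\cC'_{i,\tau}$ consist of the members of $\cC'$ that take the value $\tau\in\{0,1\}$ at $i$. A set $I$ shattered by $\cC'_{i,0}$ or by $\cC'_{i,1}$ does not contain $i$, and it is shattered by $\cC'$. If it is shattered by both, then $\cC'$ also shatters $I\cup\{i\}$. Consequently,
\begin{equation}\label{eq:halving}
N(\cC'_{i,0})+N(\cC'_{i,1})\le N(\cC').
\end{equation}

Given $\ell\in\cC$, we extend it to a total labeling as follows. Start with $\cC'=\cC$ and go through $i=1,\dots,n$. Let $\tau$ maximize $N(\cC'_{i,\tau})$, with $\tau=0$ in case of a tie. If $\ell_i=1-\tau$, output $1-\tau$, replace $\cC'$ by $\cC'_{i,1-\tau}$, and call $i$ a \textit{correction}. Otherwise, output $\tau$ and leave $\cC'$ unchanged.

The output agrees with $\ell$ wherever $\ell$ is defined, and it is determined by the set of corrections. Throughout the procedure $\ell\in\cC'$, so $N(\cC')\ge1$. By \eqref{eq:halving}, each correction at least halves $N(\cC')$. There are therefore at most $t$ corrections. By \eqref{eq:binomial}, the set $\cS$ of all possible outputs satisfies
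\[
\log\#\cS\le t\log(n/s)+s\lesssim s\log^2(en/s).
\]
This completes the proof of Theorem~\ref{thm:count}. \qed

\end{document}
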